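\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\title[Minimax network archaeology]{Minimax network archaeology on random recursive trees with arbitrary shortcut layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

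\begin{document}

\begin{abstract}
A random recursive tree is placed uniformly at random on the vertices of an arbitrary unknown graph of average degree at most $\lambda$, and only the union is observed. We show that the smallest size of a root confidence set with error $\eps$, valid for all such graphs and all network sizes $n$, is
\[
\exp\Theta\big(\sqrt\lambda\log\lambda+\log(1/\eps)\big).
\]
We also locate the worst-case noise threshold at $\lambda\asymp(\log n/\log\log n)^2$. Below this order, $n^{o(1)}$ candidates suffice against every shortcut graph. Above it, there is a shortcut layer against which no rule asymptotically beats guessing. The upper bound uses a saturated resolvent of the adjacency matrix at a non-real point. The lower bound uses shortcuts with overdispersed degrees.
\end{abstract}

\maketitle

\section{Introduction}

A network that has grown one vertex at a time is often seen only once, with no record of arrival times. Root finding is the task of producing from this snapshot a short list that contains the first vertex with probability at least $1-\eps$. For the random recursive tree, Bubeck, Devroye and Lugosi \cite{BDL} showed that the length of the list need not depend on the size $n$ of the tree. The optimal length is $\exp\Theta(\sqrt{\log(1/\eps)})$ \cite{BDL,AFKLT}.

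Crane and Xu \cite{CX} proposed to observe the tree together with an independent Erd\H os--R\'enyi graph $G(n,\lambda/n)$ of shortcuts. Bhamidi and Sakanaveeti \cite{BS} obtained lists of bounded length for fixed $\lambda$ by subcritical percolation. Devroye, Lugosi and Maitra \cite{DLM} obtained them for $\lambda=o(\log n)$ by discarding vertices of low degree. Both arguments use the homogeneity of the shortcuts. A general sparse graph may have hubs, dense parts, and many subgraphs that imitate the top of a recursive tree.

Here we assume only that the shortcut layer is independent of the tree and has average degree at most $\lambda$. We ask how long the list must then be, as a function of $\lambda$ and $\eps$.

\subsection{Informal description of our contributions}
We determine the logarithm of the optimal length up to absolute constants, and we find the order of $\lambda$ at which the root can be hidden completely.

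The scale $\sqrt\lambda\log\lambda$ has the following explanation. Let $A$ be the observed adjacency matrix and let $z$ be a large multiple of $(1+i)\sqrt\lambda$. Since $A$ is symmetric, the vector $(z-A)^{-1}\mathbf 1$ has small mean square whatever the shortcuts are. The tree, however, has a direction. Give the $v$th vertex the age $\log(n/v)$. A vertex of age $s$ has about one child per unit of age below $s$, so the mean $F(s)$ of the vector at age $s$ approximately solves $zF'=F$. It starts at size $\lambda^{-O(1)}$, and therefore stands out after $O(\sqrt\lambda\log\lambda)$ units of age. Conversely, shortcuts with widely varying degrees make the initial signal polynomially small, and we show that no statistic can then amplify it at a rate above $O(\lambda^{-1/2})$.

\medskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:model} gives the model and the rule, Section~\ref{sec:results} the theorems, and Section~\ref{sec:disc} the relation to earlier work. Section~\ref{sec:proofs} contains all proofs.

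\section{Model and notation}\label{sec:model}

Let $T$ be the random recursive tree on the \emph{labels} $[n]$: independently, each $w\ge2$ chooses a uniform parent in $[w-1]$. Write $T_k$ for its restriction to $[k]$ and $\alpha(v)=\log(n/v)$ for the \emph{age} of $v$. A label counts as its own ancestor and descendant.

Let $H$ be a simple graph on a set $V$ of $n$ \emph{vertices}, and let $\pi:[n]\to V$ be a uniform bijection independent of $T$. We observe the simple graph
\[
G=H\cup\pi(T).
\]
A rule with budget $K$ is a possibly randomized map from $G$ to a set of at most $K$ vertices. It succeeds if this set contains $\pi(1)$. Let $K_n(\lambda,\eps)$ be the least budget of a rule that succeeds with probability at least $1-\eps$ for \emph{every} $H$ of average degree at most $\lambda$, and put
\[
K(\lambda,\eps)=\sup_nK_n(\lambda,\eps).
\]
By conditioning, such a rule also works for any random $H$ that obeys the degree bound and is independent of $(T,\pi)$.

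Throughout, $\lambda\ge2$ and $0<\eps\le1/2$. The letters $c,C$ denote positive absolute constants that may change from line to line. Degrees and adjacency refer to $G$ unless indicated, and $\avg$ is the average over $V$. For a vector $f$ indexed by $V$ and a label $v$, we write $f_v$ for $f_{\pi(v)}$. For $U\subseteq V$, $\core_j(U)$ is the largest subset of $U$ inducing minimum degree at least $j$.

\subsection{The root-finding rule}\label{sec:rule}
Put $\delta=10^{-4}$. For an integer \emph{level} $\ell$, set
\[
\kappa=\frac{\delta\ell}{50000\log\ell},\quad B=\ell^{600},\quad D=\ell^{100},\quad R=\kappa^{0.4},\quad J=\Big\lfloor\frac{\ell}{1000}\Big\rfloor,\quad r=\Big\lceil\frac{\delta\ell}{10}\Big\rceil .
\]
Let $q_x=1+\deg(x)/\kappa^2$ and $\varphi(\zeta)=\zeta/\sqrt{1+|\zeta|^2/B^2}$. The \emph{saturated resolvent} $h\in\mathbb C^V$ is defined by
\begin{equation}\label{eq:field}
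h_x=\varphi(\zeta_x),\qquad p_x=h_x+i\zeta_x,\qquad \kappa q_xp_x-\sum_{y\sim x}h_y=1\qquad(x\in V).
\end{equation}
Lemma~\ref{lem:field} shows that this system has a unique solution. Define
\[
g_x=\Big(\frac{|h_x|}B-\frac1{\log^2\ell}-\frac{\deg(x)}D\Big)_+,\qquad \rho_x=\Big(\sum_{y\sim x}g_y^2\Big)^{1/2},
\]
\[
U_j=\{x:\rho_x\ge(4-j)R,\ \deg(x)\le jD\},\qquad j=1,2,3.
\]
Let $W_0=U_1\setminus\core_3(U_3)$, and let $W_{j+1}$ consist of the vertices of $W_0$ with at least $26$ neighbors in $W_j$. The \emph{age filter} $V_\ell$ consists of the vertices of degree at most $2^J$ that have at least $r$ neighbors in
\[
\{y\in W_J: y\text{ has at least }\ell\text{ neighbors in }U_1\}.
\]

For a large absolute constant $C_0$, put
\[
\ell_0=\big\lceil C_0(\sqrt\lambda\log\lambda+\log(1/\eps))\big\rceil,\qquad k_0=\lfloor ne^{-(1+\delta)\ell_0}\rfloor,\qquad m_0=(\eps/100)^3k_0/4 .
\]
If $n\le e^{3\ell_0}$, output $V$. Otherwise, the weight of a vertex $x$ is the largest $\ell\in[\ell_0,\log n]$ with $x\in V_\ell$, or $0$ if there is none. The weight of an edge is the smaller weight of its endpoints. Take a maximum-weight spanning tree $\widehat T$ of $G$, breaking ties at random. Output every vertex whose deletion from $\widehat T$ leaves at least three components of size at least $m_0$.

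\section{Results}\label{sec:results}

\begin{thm}[Minimax budget]\label{thm:main}
There are absolute constants $0<c<C$ such that, for all $\lambda\ge2$ and $0<\eps\le1/2$,
\[
c\Big(\sqrt\lambda\log\lambda+\log\frac1\eps\Big)\le\log K(\lambda,\eps)\le C\Big(\sqrt\lambda\log\lambda+\log\frac1\eps\Big).
\]
The rule of Section~\ref{sec:rule} attains the upper bound for every $n$.
\end{thm}

\begin{thm}[Worst-case noise threshold]\label{thm:threshold}
Let $n\to\infty$.
\begin{enumerate}
\item[(a)] For every $\beta>0$ there is $c_\beta>0$ with the following property. If $\lambda\le c_\beta(\log n/\log\log n)^2$, then a rule with budget $n^\beta$ succeeds with probability $1-o(1)$, uniformly over all $H$ of average degree at most $\lambda$.
\item[(b)] There is a random graph $H$, independent of $(T,\pi)$ and of average degree at most $C(\log n/\log\log n)^2$, for which every rule with budget $K$ succeeds with probability at most $K/n+o(1)$. The $o(1)$ term is uniform in $K$ and in the rule.
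\end{enumerate}
\end{thm}

\begin{rem}\label{rem:copies}
Let $H$ be a union of $\lfloor\lambda/2\rfloor$ independent copies of $\pi(T)$. Given $G$, the roots of these copies and the true root are exchangeable, and they are distinct with high probability. Hence $\liminf_nK_n(\lambda,\eps)\ge(1-\eps)(\lfloor\lambda/2\rfloor+1)$. In particular, no bounded budget works against all shortcut layers once $\lambda\to\infty$, however slowly.
\end{rem}

\section{Discussion and related work}\label{sec:disc}

\noindent{\bf Root finding with shortcuts.}
For $H=G(n,\lambda/n)$ with $\lambda$ fixed, Theorem~\ref{thm:main} contains the root-finding theorem of \cite{BS}, with an explicit budget. The strongest earlier result that we know is that of \cite{DLM}. It gives budget $O(\eps^{-1}\log(1/\eps))$ for Erd\H os--R\'enyi noise with $\lambda=o(\log n)$, and for a random perfect matching; the authors also discuss other noise graphs to which degree filtering applies. For those two models their budget is smaller than ours. Our lower bounds show that neither their dependence on $\lambda$ nor a subpolynomial dependence on $\eps$ is possible for $K(\lambda,\eps)$. At $\lambda=\log n$, the bound of \cite{CX} for Erd\H os--R\'enyi noise is a fixed power of $n$. Theorem~\ref{thm:main} gives $n^{o(1)}$ for every noise graph, up to $\lambda=o((\log n/\log\log n)^2)$.

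\medskip\noindent{\bf Sources of the methods.}
Locating the root through branch sizes goes back to \cite{BDL}. Passing first to a tree-like subgraph of the noisy graph is the strategy of both \cite{BS} and \cite{DLM}. The imaginary-part estimates in Lemma~\ref{lem:field} are nonlinear versions of standard resolvent identities; see \cite{AW}. Using stability in place of independence is an idea from learning theory \cite{BE}. In the lower bound, one informative sample is hidden among many uninformative ones, as in privacy amplification by shuffling \cite{EFMRTT}.

\medskip\noindent{\bf Limitations and possible extensions.}
The constants are far from optimal, and we do not identify a sharp constant in either theorem. The lower bound of Theorem~\ref{thm:main} concerns budgets valid for all $n$, the convention of \cite{AFKLT}, and it is proved at sizes $n$ that depend on $\lambda$ and $\eps$. If $n\to\infty$ with $\lambda$ and $\eps$ fixed, we know only that $K_n(\lambda,\eps)$ lies between the linear bound of Remark~\ref{rem:copies} and the upper bound of Theorem~\ref{thm:main}.

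\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:res}--\ref{sec:upper} prove the upper bounds. Sections~\ref{sec:hide} and~\ref{sec:lower} prove the lower bounds and can be read independently. We use three standard facts about recursive trees.
\begin{enumerate}
\item[(T1)] For $v\le k$, the fraction of $[k]$ descending from $v$ has mean $1/v$ and second moment at most $2/v^2$. (It is a P\'olya urn martingale.)
\item[(T2)] The expected number of labels with at least $j$ children in $T_k$ is at most $k2^{-j}$. (Use induction on $k$.)
\item[(T3)] List the root's subtrees in $T_k$ in order of birth. Given the preceding sizes, each size is uniform between $1$ and the number of non-root labels not yet used.
\end{enumerate}

In Sections~\ref{sec:res}--\ref{sec:filters} we fix $H$ and a level $\ell\in[\ell_0,\log n]$, and put
\[
\eta=\sqrt\lambda/\kappa,\qquad z=(1+i)\kappa,\qquad t=8\kappa\log B\le\delta\ell/10,\qquad k=\lfloor ne^{-t}\rfloor .
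\]
Taking $C_0$ large makes $\ell$ larger, and $\eta$ smaller, than any prescribed absolute constant. We use this without comment. Note that $B\le(\log n)^{600}$, and that labels of age at most $2t$ exceed $n^{0.99}$. The Euclidean norm is written $\|\cdot\|$.

\subsection{The saturated resolvent}\label{sec:res}

Primes denote quantities computed in a second graph $G'$ on $V$, and $|G\triangle G'|$ is the number of edges in exactly one of the two graphs. Subtracting the two systems \eqref{eq:field} gives
\begin{equation}\label{eq:diff}
\kappa q(p-p')-A(h-h')=s,\qquad s_x=\sum_{y:\,xy\in G\triangle G'}\pm\big(h'_y-p'_x/\kappa\big),
\end{equation}
with sign $+$ for edges of $G$. The same identity holds with $q',A'$ on the left if $s$ is replaced by the vector $\tilde s$ that has $h,p$ in place of $h',p'$.

\begin{lem}[Stability and size]\label{lem:field}
\leavevmode
\begin{enumerate}
\item[(a)] The system \eqref{eq:field} has a unique solution. It satisfies $|h_x|\le B$ and $|p_x|\le3\kappa|h_x|$.
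\item[(b)] We have $\|h-h'\|\le\|s\|/\kappa$ and $\max_x|p_x-p'_x|\le2\|s\|/\kappa$. Moreover,
\[
B^{-2}\|h-h'\|^2+\|g-g'\|^2\le C|G\triangle G'|/\kappa .
\]
\item[(c)] Suppose $G$ has average degree at most $2\lambda$. Put $a(G)=\avg h$ and $\sigma(G)^2=\avg q|\zeta||h|$. Then
\[
\operatorname{Im}a(G)=-\kappa\sigma(G)^2,\qquad \frac{c}{\kappa\sqrt\lambda}\le\sigma(G)\le\frac1\kappa,\qquad |\{x:\rho_x>0\}|\le\frac nB,
\]
\[
\avg|h|^2\le\sigma(G)^2,\qquad \avg|p|\le4\sigma(G),\qquad\avg|p|^2\le6\kappa\sigma(G)^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Solving the last equation in \eqref{eq:field} for $\zeta_x$ and applying $\varphi$ gives a continuous self-map of $\{h:\max|h_x|\le B\}$. Brouwer's theorem gives a solution. The same equation gives $|p_x|\le2\kappa B$. Since $|p_x|^2=|h_x|^2+|\zeta_x|^2=|h_x|^2(2+|\zeta_x|^2/B^2)$, we get $|p_x|\le3\kappa|h_x|$.

As a map of $\mathbb R^2$, $\varphi$ has a symmetric Jacobian with eigenvalues in $(0,1]$. Hence $\operatorname{Re}[(\zeta_x-\zeta'_x)\overline{(h_x-h'_x)}]\ge|h_x-h'_x|^2$. Multiply \eqref{eq:diff} by $\overline{h-h'}$, sum, and take imaginary parts. The term with $A$ is real, so
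\begin{equation}\label{eq:energy}
\kappa\sum_xq_x|h_x-h'_x|^2\le\sum_x|s_x||h_x-h'_x| .
\end{equation}
This proves uniqueness and the first bound in (b). The second follows from \eqref{eq:diff} and $\sqrt{\deg(x)}\le\kappa q_x$. The right side of \eqref{eq:energy} is at most $CB^2|G\triangle G'|$, and $|g_x-g'_x|\le|h_x-h'_x|/B+\min\{1,|\deg(x)-\deg'(x)|/D\}$. This completes (b).

For (c), write $\sigma=\sigma(G)$. Multiplying \eqref{eq:field} by $\bar h$ and taking imaginary parts gives the identity. Since $|h|\le|\zeta|$, we have $\avg q|h|^2\le\sigma^2$, so $\kappa\sigma^2\le|a(G)|\le\sigma$. The bounds on $p$ follow from (a) and $|p|\le2|\zeta|\le2|h|+2|\zeta||h|/B$. At least half of the vertices have $q_x\le2$. Summing \eqref{eq:field} in absolute value over them gives
\[
\tfrac12\le2\kappa\avg|p|+\avg(\deg\cdot|h|)\le8\kappa\sigma+\sigma\big(\avg\deg^2\!/q\big)^{1/2}\le C\kappa\sqrt\lambda\,\sigma .
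\]
Finally, $|\{\rho>0\}|\le\kappa^2\sum_{x:g_x>0}q_x\le\kappa^2n\sigma^2B^{-2}\log^4\ell\le n/B$.
\end{proof}

\begin{lem}[Concentration]\label{lem:conc}
Let $f$ be one of $h$, $|h|^2$, $g^2$, and let $0\le\omega_w\le n^{-0.9}$ be deterministic. With probability at least $1-n^{-2}$, the sum $\sum_w\omega_wf_w$ is within $n^{-0.1}$ of its mean.
\end{lem}

\begin{proof}
Write $\pi$ as a product of independent transpositions $(j,I_j)$ with $I_j$ uniform in $[j]$. Then $(T,\pi)$ is a function of at most $2n$ independent variables. Changing one of them alters one parent or at most three values of $\pi$.

Consider two outcomes that differ in at most $n^{0.51}$ variables and whose trees have maximum degree at most $n^{0.01}$. Their graphs differ in $O(n^{0.52})$ edges. By Lemma~\ref{lem:field}(b) and $\|\omega\|\le n^{-0.4}$, their sums differ by $O(B^2n^{-0.14})$. By McDiarmid's bounded differences inequality \cite{McD}, with probability $1-\exp(-cn^{0.02})$ an outcome is within Hamming distance $n^{0.51}$ of any given set of probability at least $1/3$. Apply this to the outcomes that satisfy the degree bound and lie above, or below, the median of the real or imaginary part. The degree bound fails with superpolynomially small probability by (T2). Since the sum is bounded by $B^2n^{0.1}$, we may replace medians by means.
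\end{proof}

\subsection{Growth along the tree}

Put $a=\EE a(G)$ and $\sigma^2=\EE\sigma(G)^2$. By Lemma~\ref{lem:field}(c),
\begin{equation}\label{eq:seed}
\kappa^{-2}\le\sigma\le\kappa^{-1},\qquad \kappa^{-2}\le|za|\le2,\qquad \sigma\le\frac{|a|}{\kappa\sigma}\le C\eta|za| .
\end{equation}
For a label $v$, define
\[
F_v=\EE h_v,\qquad S_v=(\EE|h_v|^2)^{1/2},\qquad\Phi_v=\sum_{w>v}\frac{F_w}{w-1},\qquad b_v=1+\frac{\alpha(v)}\kappa,
\]
\[
N_v=\sigma+\max_wS_w\min\{1,(w/v)^{1/4}\},\qquad X_v=|\Phi_v|+b_v\sqrt\kappa\,N_v .
\]
The next lemma is the rigorous form of $zF'=F$.

\begin{lem}[Expansion at one label]\label{lem:expand}
Let $\alpha(v)\le2t$, and drop the index $v$ from $\Phi,b,N,X$. Then $S_v\le2\sigma+CX/\kappa$, and
\begin{equation}\label{eq:volterra}
|z(F_v-a)-\Phi|\le C\Big(\eta|\Phi|+\frac{bX}{\sqrt\kappa}+\frac{X^2}{\kappa B}+\min\Big\{b\sqrt\kappa N,\frac{\kappa^2X^2}B\Big\}\Big).
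\end{equation}
\end{lem}

\begin{proof}
Since $N\ge\sigma\ge\kappa^{-2}$, additive errors $O(1/B)$ in first and second moments are harmless, and we omit them.

\emph{Step 1: a coupling.} Let $T'$ be a random recursive tree on $[n]\setminus\{v\}$, with $v$ isolated. Let $\pi'$ be a uniform bijection and $G'=H\cup\pi'(T')$. Independently choose $P$ uniform in $[v-1]$, $u$ uniform in $[n]$, and a set $\cC$ that contains each $w>v$ independently with probability $1/(w-1)$. Form $T$ by attaching $v$ to $P$ and moving each $w\in\cC$ from its parent $P_w$ to $v$. Form $\pi$ by exchanging the values of $\pi'$ at $u$ and $v$.

The pair $(T,\pi)$ has the required law. The vertex $x=\pi(v)=\pi'(u)$ is uniform and independent of $(T',\pi',\cC,P)$. The vertex $x'=\pi'(v)=\pi(u)$ is uniform and independent of $(T,\pi)$. Given $(T,\pi)$, each $P_w$ is uniform in $[w-1]\setminus\{v\}$.

Let $\cN$ be the set of $T'$-neighbors of $u$, and put $m=|\cC|+1$ and $\nu=|\cN|$. Then $\EE m^2\le Cb^2\kappa^2$ and $\PP(\nu>j)\le2^{-j}$. Outside an event of probability $B^{-100}$, we have $m\le\kappa^{3/2}$ and $\nu\le\log^2\ell$, all labels just named are distinct, and no created or deleted tree edge lies in $H$. We may ignore that event, since always $\|s\|\le CB(m+\nu)$. With $Z=\sum_{w\in\cC}h'_w$, the nonzero entries of $s$ in \eqref{eq:diff} are then
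\begin{align*}
s_x&=Z+h'_P-\sum_{w\in\cN}h'_w-(m-\nu)p'_x/\kappa, & s_{x'}&=\sum_{w\in\cN}h'_w-\nu p'_{x'}/\kappa,\\
s_w&=h'_x-h'_{P_w}\quad(w\in\cC), & s_{P_w}&=p'_{P_w}/\kappa-h'_w\quad(w\in\cC),\\
s_w&=h'_{x'}-h'_x\quad(w\in\cN), & s_P&=h'_x-p'_P/\kappa .
\end{align*}

\emph{Step 2: the size of $s$.} Put $\Delta=h-h'$. By Lemma~\ref{lem:field}(b), the sums in Lemma~\ref{lem:conc} change by at most $n^{-0.3}$ when computed from $(G',\pi')$. Thus $\EE[Z\mid T',\pi']=\Phi$, $\EE h'_x=a$ and $\EE\sigma(G')^2=\sigma^2$, up to omitted errors. The average of $S_w^2$ over $w<j$ is at most $CN^2$ for every $j\ge v$. Step 1 and Lemmas~\ref{lem:field}(c) and~\ref{lem:conc} therefore give
\[
\EE|Z-\Phi|^2+\EE\sum_{w\in\cC}\big(|h'_w|^2+|h_{P_w}|^2\big)\le Cb\kappa N^2,\qquad \EE|h'_P|^2\le CN^2,
\]
\[
\EE|h'_x|^2+\EE|h_{x'}|^2\le C\sigma^2,\qquad\EE|p'_x|\le C\sigma,\qquad\EE|p'_x|^2\le C\kappa\sigma^2 .
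\]
Given $(T',\pi')$, a label $w$ belongs to $\cN$ with probability $\deg_{T'}(w)/n$. By (T2), using Cauchy--Schwarz for the first bound and truncation of degrees for the second,
\[
\EE\sum_{w\in\cN}|h'_w|\le C\sigma,\qquad\EE\sum_{w\in\cN}|h'_w|^2\le C\sigma^2\log^2\ell .
\]
In the formulas for $s$, bound $|p'|/\kappa$ by $3|h'|$ everywhere except in the term $mp'_x/\kappa$, whose two factors are independent. Then replace $h'$ by $h$ at $x'$ and at the $P_w$. This last step costs at most $C\|\Delta\|\log^2\ell\le\|s\|/2$ in norm. We obtain
\begin{equation}\label{eq:source}
\EE\|s\|^2\le CX^2,\qquad \EE|s_x-Z|+\EE\sum_{w\in\cN}|s_w|\le CX/\sqrt\kappa .
\end{equation}
Since $|h_x|\le|h'_x|+\|s\|/\kappa$, the bound on $S_v$ follows. The changed edges form three stars and a matching, so Lemma~\ref{lem:field}(b) also gives $\|\tilde s-s\|\le C\sqrt{m+\nu}\,\|s\|/\kappa$. In particular,
\begin{equation}\label{eq:stilde}
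\|\tilde s\|\le C\|s\|,\qquad\EE\|\tilde s-s\|\le CbX/\sqrt\kappa .
\end{equation}

\emph{Step 3: the equation at $x$.} Put $\bar q_y=1+\deg_H(y)/\kappa^2$ and $\Xi=\bar q_x^{-1}\sum_{y\sim_Hx}\Delta_y$. As $q_x=\bar q_x+m/\kappa^2$, coordinate $x$ of \eqref{eq:diff} reads
\[
\kappa(p_x-p'_x)=Z/\bar q_x+\Xi+O\big(|s_x-Z|+\sqrt m\,\|s\|/\kappa\big).
\]
The error has mean $O(bX/\sqrt\kappa)$. By independence, $\EE[Z/\bar q_x]=(1+O(\eta^2))\Phi$. Also $|p-(1+i)h|\le|p|^2/B$, and $\EE|p_x|^2\le C(\kappa\sigma^2+X^2/\kappa^2)$. Hence
\[
|z(F_v-a)-\Phi|\le|\EE\Xi|+C\big(\eta|\Phi|+bX/\sqrt\kappa+X^2/(\kappa B)\big).
\]
Cauchy--Schwarz gives $\EE|\Xi|\le\EE[\sqrt{\deg_H(x)}\,\|\Delta\|]\le C\eta X$. This proves \eqref{eq:volterra} with the first entry of the minimum.

\emph{Step 4: linearizing $\Xi$.} Write $\|f\|_*^2=\sum_yq'_y|f_y|^2$. Since $\deg'\le\kappa^2q'$, Cauchy--Schwarz gives $\|A'f/q'\|_*\le\kappa^2\|f\|_*$. The version of \eqref{eq:diff} with $\tilde s$, treated as in \eqref{eq:energy}, gives $\|\Delta\|_*\le\|\tilde s\|/\kappa$, and then $\|\zeta-\zeta'\|_*\le2\|\tilde s\|$.

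Let $\mathsf J$ act on coordinate $y$ by the Jacobian of $\varphi$ at $\zeta'_y$. The second derivatives of $\varphi$ are $O(1/B)$, so
\[
\Delta=\mathsf J(\zeta-\zeta')+\xi,\qquad\|\xi\|_*\le C\|s\|^2/B .
\]
By the argument for \eqref{eq:energy}, the real-linear map $f\mapsto\kappa q'(f+i\mathsf J^{-1}f)-A'f$ has an inverse $\cL$ with $\|\cL f\|_*\le\|f/q'\|_*/\kappa\le\|f\|/\kappa$. This inverse depends only on $G'$. We have $\Delta-\xi=\cL(\tilde s-\kappa q'\xi+A'\xi)$, and so $\|\Delta-\cL\tilde s\|\le C\kappa\|s\|^2/B$.

Define $(\Gamma f)_y=\bar q_y^{-1}\sum_{y'\sim_Hy}(\cL f)_{y'}$. Then
\[
|(\Gamma f)_y|\le\min\{1,\sqrt{\deg_H(y)}/\kappa\}\|f\|,\qquad\|\Gamma f\|\le\kappa\|f\|,
\]
\[
\Xi=\sum_y\Gamma_{xy}s_y+O\big(\|\tilde s-s\|+\kappa^2\|s\|^2/B\big),
\]
where the $\Gamma_{xy}$ are real $2\times2$ blocks. If $y$ is $x'$, or the vertex of $P$, of some $w\in\cC$ or of some $P_w$, then $x$ is independent of $(G',y)$. The mean square over $x$ of $\Gamma_{xy}$ is at most $2\kappa^2/n$, so these terms can be omitted. By \eqref{eq:source}, dropping the terms from $\cN$ and replacing $s_x$ by $Z$ costs $O(X/\sqrt\kappa)$. Finally, $x$ and $Z$ are independent given $(T',\pi')$, so $|\EE[\Gamma_{xx}Z]|\le\eta|\Phi|$. Together with \eqref{eq:stilde}, this proves \eqref{eq:volterra} with the second entry of the minimum.
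\end{proof}

\begin{prop}[Marked labels]\label{prop:growth}
The event $\cE=\{\sum_{w>k}g_w^2/(w-1)\ge\kappa^{0.9}\}$ has probability at least $1-n^{-2}$.
\end{prop}

\begin{proof}
We first show that, for $\alpha(v)\le t$,
\begin{equation}\label{eq:N}
N_v\le C\big(\sigma+\max_{w\ge v}|\Phi_w|/\kappa\big).
\end{equation}
If $\alpha(w)\le2t$, then $b_w=O(\log\ell)$, and Lemma~\ref{lem:expand} gives $S_w\le2\sigma+C|\Phi_w|/\kappa+\kappa^{-1/3}N_w$. For $w\ge v$ we have $N_w\le N_v$. For $w<v$ we have $N_w\le(v/w)^{1/4}N_v$ and $|\Phi_w|\le|\Phi_v|+C(v/w)^{1/4}N_v$. If $\alpha(w)>2t$, then $(w/v)^{1/4}S_w\le e^{-t/4}B\le\sigma$. Inserting these bounds in the definition of $N_v$ proves \eqref{eq:N}.

Put $Y_v=\Phi_v+za$, so that $Y_n=za$ and $Y_{v-1}=Y_v+F_v/(v-1)$. Let $\theta$ be a small absolute constant. Suppose that $v>k$, that $|Y_n|\le\dots\le|Y_v|\le\theta\kappa B$, and that
\begin{equation}\label{eq:Y}
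|Y_v|\ge|za|e^{\alpha(v)/(4\kappa)} .
\end{equation}
Then $|\Phi_w|\le2|Y_v|$ for $w\ge v$. By \eqref{eq:seed}, \eqref{eq:N} and \eqref{eq:Y},
\[
b_v^2N_v\le C(\eta+b_v^2/\kappa)|Y_v|,\qquad X_v\le C(|Y_v|+1).
\]
In \eqref{eq:volterra}, write $bX/\sqrt\kappa=b|\Phi|/\sqrt\kappa+b^2N$. Use the first entry of the minimum if $|Y_v|\ge1$, and the second otherwise. For small $\theta$ and $\eta$ and large $\ell$, this gives $|zF_v-Y_v|\le|Y_v|/4$. Since $\operatorname{Re}(1/z)=1/(2\kappa)$,
\[
|Y_{v-1}|\ge|Y_v|\Big(1+\frac1{4\kappa(v-1)}\Big)\ge|Y_v|\Big(\frac v{v-1}\Big)^{1/(4\kappa)} .
\]
Thus \eqref{eq:Y} propagates until $|Y_v|$ exceeds $\theta\kappa B$. This happens at some $v\ge k$, because $e^{t/(4\kappa)}=B^2$. Consequently $\sum_{w>k}\EE|h_w|/(w-1)\ge\theta\kappa B/2$.

Now $\sum_{w>k}1/(w-1)\le t+1$, and $\EE\deg(\pi(w))\le\ell^2$ for $w>k$. Hence $\sum_{w>k}\EE g_w/(w-1)\ge\theta\kappa/4$. By Cauchy--Schwarz, $\sum_{w>k}\EE g_w^2/(w-1)\ge c\kappa/\log\ell\ge2\kappa^{0.9}$. Apply Lemma~\ref{lem:conc}.
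\end{proof}

\subsection{Decoupling the defects}

Call a label $v$ \emph{faint} if $v\le k$ and $\rho_v<3R$. Call it \emph{noisy} if $\deg_H(\pi(v))>D/2$ or if $\pi(v)$ has an $H$-neighbor in $U_3$. If $v\le k$ has $T$-degree at most $10\ell$ and is neither faint nor noisy, then $\pi(v)\in U_1$. Both defects depend on the whole graph, but stability gives them product bounds.

\begin{lem}[Faint labels]\label{lem:faint}
If $X\subseteq[k]$ has size $m\le n^{0.1}$, then
\[
\PP(\cE,\text{ and every }v\in X\text{ is faint}\mid T_k)\le\ell^{-20m}.
\]
\end{lem}

\begin{proof}
Build $G'$ by letting each $w>k$ choose its parent uniformly in $[w-1]\setminus X$. Obtain $G$ by moving each such $w$, independently, to each given $v\in X$ with probability $1/(w-1)$. The mean number of moves is at most $(t+1)m$, so there are at most $\ell m$ moves except with probability $e^{-\ell m}$. In that case $\|g-g'\|^2\le m\kappa^{0.1}$, and $\cE$ implies $\sum_{w>k}g_w'^2/(w-1)\ge\kappa^{0.9}/2$.

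Condition on a first stage satisfying this last inequality. Let $\Sigma_v$ be the sum of $g_w'^2$ over the labels moved to $v$. For $X'\subseteq X$, independence of the moves gives $\EE\exp(-\sum_{v\in X'}\Sigma_v)\le\exp(-|X'|\kappa^{0.9}/4)$. If $v$ is faint, then either $\Sigma_v\le16R^2$ or its children contribute at least $R^2$ to $\|g-g'\|^2$. The second alternative holds for at most $m/2$ labels. The probability in question is thus at most
\[
e^{-\ell m}+2^m\exp\big(-\tfrac m2(\kappa^{0.9}/4-16\kappa^{0.8})\big)\le\ell^{-20m}.\qedhere
\]
\end{proof}

For noisy labels we use the following \emph{relocation} of a set $X=\{v_1,\dots,v_m\}$, given $T$. Let $\pi'$ be uniform and $G'=H\cup\pi'(T)$. Choose distinct $u_1,\dots,u_m$ uniformly from the union of $X$ with the labels of $T$-degree at most $2$. This union has at least $n/2$ elements. Put $\pi=\pi'\circ\tau$, where $\tau$ is a permutation supported on the $v_j$ and $u_j$ with $\tau(v_j)=u_j$. Then $\pi$ is uniform. Given $\pi'$, the vertices $x_j=\pi(v_j)$ are a uniform sample without replacement from at least $n/2$ vertices.

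\begin{lem}[Noisy labels]\label{lem:noisy}
If $X$ consists of $m\le2n/B$ labels of $T$-degree at most $10\ell$, then
\[
\PP(\text{every }v\in X\text{ is noisy}\mid T)\le\ell^{-20m}.
\]
\end{lem}

\begin{proof}
Relocate $X$. At most $40\ell m$ edges change, so $\|g-g'\|^2\le m\kappa^{0.1}$. Let $\Lambda$ be the subgraph of $G'$ induced by the vertices of $G'$-degree at most $7D$. It contains every vertex of $G$-degree at most $3D$. Let $Z_0$ consist of $\{\rho'>0\}$ and the $\pi'$-images of $X$ and of its $T$-neighbors. For $j\ge1$, let $Z_j$ consist of the $\pi'$-images of $u_j$ and of its $T$-neighbors. These sets have at most $50\ell n/B$ elements in total.

Call $j$ \emph{crowded} if $\deg_H(x_j)>D/2$, or if $x_j$ is within $\Lambda$-distance $4$ of $Z_0$ or of some $Z_{j'}$ with $j'\ne j$. Suppose $v_j$ is noisy and $j$ is not crowded. Let $y\in U_3$ be an $H$-neighbor of $x_j$. Then $\rho'_y=0$, and $y$ has at most one neighbor in $G$ that it does not have in $G'$, namely $\pi(u_j)$. Vertices with $g>0$ have degree at most $D$. So the $\Lambda$-ball of radius $2$ about $x_j$ contributes at least $R^2-1$ to $\|g-g'\|^2$. These balls are disjoint, so there are at most $m/2$ such indices.

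If all labels are noisy, at least $m/2$ indices are therefore crowded. At least $m/4$ of them remain crowded when only $j'<j$ is allowed in the definition, or at least $m/4$ do when only $j'>j$ is allowed. Expose the $u_j$ in the corresponding order. At each step the conditional probability of being crowded in this sense is at most
\[
4\big(2\lambda/D+(8D)^4\cdot50\ell/B\big)\le\ell^{-90}.
\]
This gives the bound $2\cdot2^m\ell^{-90m/4}\le\ell^{-20m}$.
\end{proof}

\subsection{The age filters}\label{sec:filters}

For $\alpha(v)\le2\ell$, let $\mathcal D_v$ be the event that all descendants of $v$ have $T$-degree at most $10\ell$. There are at most $e^{2\ell}$ descendants on average. The number of children of each is a sum of independent indicators with mean at most $2\ell+1$. A Chernoff bound gives $\PP(\mathcal D_v^c)\le e^{-\ell}$.

\begin{prop}[Old labels pass]\label{prop:pass}
If $(1+\delta)\ell\le\alpha(v)\le2\ell$, then $\PP(\pi(v)\notin V_\ell)\le e^{-c\ell}$.
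\end{prop}

\begin{proof}
Let $\cG$ be the intersection of $\cE$, $\mathcal D_v$ and the following two events, which depend only on $T_k$.
\begin{enumerate}
\item[(i)] The first $2r$ children of $v$ have age at least $(1+\delta/2)\ell$, and each has at least $\ell+r$ children in $[k]$.
\item[(ii)] From any of these $2r$ labels, every sequence of $J$ steps, each to one of the first $27$ children, can be carried out within $T_k$.
\end{enumerate}
Event (i) fails with probability at most $e^{-c\ell}$ by Chernoff bounds. For (ii), let the tree grow forever. After time $w$, the next child of a given label arrives later than time $yw$ with conditional probability at most $2/y$. So the square root of the ratio of these times has conditional mean at most $3$. Each of the $27^J$ sequences involves at most $27J$ such ratios, and leaving $[k]$ requires their product to exceed $e^{\ell/2}$. Thus (i) holds and (ii) fails with probability at most $2r\,3^{30J}e^{-\ell/4}$. Altogether $\PP(\cG^c)\le e^{-c\ell}$.

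Fix $r$ of the first $2r$ children. Suppose that $\cG$ holds and none of them lies in $W_J$. A label that has $27$ children and is not in $W_{j+1}$ either is not in $W_0$, or has two of its first $27$ children outside $W_j$. Iterating gives a forest in $T_k$ with the $r$ given roots, in which every non-leaf has exactly two children and every leaf is outside $W_0$. It has at most $r2^J\le n^{0.1}$ leaves.

Either at least half of these leaves are faint, or more than half are noisy or lie in $\core_3(U_3)$. A label in this core that is not noisy has two children in the core. In the second case we can therefore extend the forest, keeping it binary, until more than half of its leaves are noisy. It then has at most $r2^J+|U_3|\le2n/B$ leaves.

Among labels of degree at most $10\ell$, there are at most $(400\ell^2)^M$ binary forests with the given roots and $M$ leaves. Apply Lemma~\ref{lem:faint} given $T_k$ in the first case, and Lemma~\ref{lem:noisy} given $T$ in the second. The supposed event has probability at most
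\[
2\sum_{M\ge r}(400\ell^2)^M2^M\ell^{-10M}\le\ell^{-5r}.
\]
The same bound holds for the event that $\cG$ occurs and $r$ given grandchildren from (i) all lie outside $U_1$, since each of them is then faint or noisy.

There are at most $4^r+2r\,2^{\ell+r}$ subsets to consider. So, on $\cG$ and outside an event of probability $e^{-\ell}$, at least $r$ of the $2r$ children lie in $W_J$ and all of them have $\ell$ neighbors in $U_1$. Finally, $\PP(\deg_H(\pi(v))>2^{J-1})\le2\lambda2^{-J}$.
\end{proof}

Say that $v$ \emph{leaks at level $\ell$} if $\pi(v)$ has an $H$-neighbor in $V_\ell$, or if $v$ has a child $w$ with $\alpha(w)\le(1-\delta)\ell$ and $\pi(w)\in V_\ell$.

\begin{prop}[Leaks are rare]\label{prop:leak}
If $\alpha(v)\le2\ell$, then $v$ leaks at level $\ell$ with probability at most $e^{-3\delta\ell}$.
\end{prop}

\begin{proof}
Call $w$ \emph{touched} if $\pi(w)$ has an $H$-neighbor in $W_J\cup V_\ell$. We first show that
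\begin{equation}\label{eq:touch}
\PP(w\text{ is touched}\mid T)\le e^{-4\delta\ell}\qquad\text{if }\deg_T(w)\le10\ell .
\end{equation}
Relocate $\{w\}$. Then $G$ and $G'$ differ only in edges at $x=\pi(w)$ and $x'=\pi'(w)$. In $G'$, let $W'_0=U'_2\setminus\core_5(U'_2)$, and let $W'_{j+1}$ consist of the vertices of $W'_0$ with at least $24$ neighbors in $W'_j$. These sets decrease, and every $S\subseteq W'_0$ spans at most $4|S|$ edges. Hence $24|W'_{j+1}|\le8|W'_j|$ and $|W'_J|\le3^{-J}n$.

Outside $\{x,x'\}$, degrees change by at most $2$, and $|\rho-\rho'|\le\|g-g'\|+2\le R$. After removing $x$ and $x'$ from all sets, we therefore have $U_1\subseteq U'_2\subseteq U_3$ and $\core_5(U'_2)\subseteq\core_3(U_3)$. By induction, $W_j\setminus\{x,x'\}\subseteq W'_j$ for all $j$.

So any vertex of $W_J\cup V_\ell$ other than $x$ equals $x'$, lies in $W'_J$, or has a $G'$-neighbor in $W'_J$. This confines it to a set determined by $(T,\pi')$ of size at most $1+3D\,3^{-J}n$. Its $H$-degree is at most $2^J$. The probability that $x$ is an $H$-neighbor of such a vertex is at most $2^{J+1}(1/n+3D\,3^{-J})$. Since $\log(3/2)>0.4$, this proves \eqref{eq:touch}.

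Now let $w$ be an untouched child of $v$ with $\alpha(w)\le(1-\delta)\ell$ and $\pi(w)\in V_\ell$. At least $r-1$ children of $w$ have $\ell$ neighbors in $U_1$. Each of them is noisy or has $T$-degree at least $\ell$. Put $r'=\lceil(r-1)/2\rceil$. On $\mathcal D_v$, Lemma~\ref{lem:noisy} bounds the probability that some child of $v$ has $r'$ noisy children by $10\ell\,2^{10\ell}\ell^{-20r'}$.

For the other alternative, any $r'$ given labels of age at most $(1-\delta)\ell$ have $r'(\ell-1)$ or more children in total with probability at most $e^{-c\ell r'}$, by a Chernoff bound. This remains true given their parent $w$ and its parent $v$. Summing over $w$ and over the $r'$ labels gives at most $3\ell\cdot\ell^{r'}e^{-c\ell r'}$. Both bounds are below $e^{-\ell}$. Adding $\PP(\mathcal D_v^c)$ and \eqref{eq:touch} for $v$ and its children gives $3e^{-\ell}+(10\ell+1)e^{-4\delta\ell}\le e^{-3\delta\ell}$.
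\end{proof}

\subsection{Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:threshold}}\label{sec:upper}

We may assume $n>e^{3\ell_0}$. The edges of $\widehat T$ with at least $m_0$ vertices on each side form a subtree. Its leaves cut off disjoint sets of size at least $m_0$, and the output vertices have degree at least $3$ in it. So the output has size at most $n/m_0\le e^{3\ell_0}$.

The bands $I_\ell=\{v:\ell\le\alpha(v)/(1+\delta)<\ell+1\}$, $\ell\ge\ell_0$, partition $[k_0]$. Call $v\in I_\ell$ \emph{missed} if $\pi(v)\notin V_\ell$. Call it \emph{exposed} if some descendant of $v$ of age greater than $(1-\delta)\ell$ leaks at some level $\ell'\ge\ell$.

Suppose that neither $v\in I_\ell$ nor its parent is missed, and that the edge between them is not in $\widehat T$. By maximality, another path joins its endpoints through vertices of weight at least $\ell$. This path must leave the set of descendants of $v$ of age greater than $(1-\delta)\ell$. It does so along an edge of $H$ or an edge to a younger child, so $v$ is exposed. Therefore a label in $[k_0]$ with no missed or exposed ancestor is joined to the root in $\widehat T$ by its path in $T$. Call the other labels in $[k_0]$ \emph{lost}.

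Let $\tau_v$ be the fraction of $[k_0]$ descending from $v$. By (T1), Proposition~\ref{prop:pass} and Cauchy--Schwarz, the expected fraction lost through missed labels of $I_\ell$ is at most $\sum_{v\in I_\ell}\sqrt2\,e^{-c\ell/2}/v\le Ce^{-c\ell/2}$.

The exposed labels of $I_\ell$ with no other exposed ancestor in $I_\ell$ have disjoint subtrees, each containing a leaking label of age in $((1-\delta)\ell,2\ell]$. By Proposition~\ref{prop:leak}, their expected number is at most $Cne^{-(1+2\delta)\ell}$. Also $\sum_{v\in I_\ell}\EE\tau_v^2\le Ce^{(1+\delta)\ell}/n$. By Cauchy--Schwarz, the expected fraction lost through them is at most $Ce^{-\delta\ell/2}$.

Summing over $\ell$, the expected number of lost labels is at most $Ce^{-c\ell_0}k_0$. For large $C_0$, at most $m_0$ labels are lost with probability at least $1-\eps/2$. By (T3), with probability at least $1-\eps/2$ the first three subtrees of the root in $T_{k_0}$ each have size at least $(\eps/100)^3(k_0-1)\ge2m_0$. On both events the root is in the output. Hence $K(\lambda,\eps)\le e^{3\ell_0}$. Theorem~\ref{thm:threshold}(a) follows by taking $\eps=n^{-\beta/(10C_0)}$. \qed

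\subsection{A shortcut layer that hides the root}\label{sec:hide}

From here on the notation of Sections~\ref{sec:res}--\ref{sec:upper} is released, and $n$ is large. For a small absolute constant $c_0\le1$, let $d$ be the least integer with $\log n\le c_0\sqrt d\log d$. Thus $d\le C(\log n/\log\log n)^2$ and $\log n\ge\sqrt d$. Put
\[
\Delta=5\log n,\qquad k=\lceil nd^{-0.4}\rceil,\qquad M=\lceil n^{0.1}\rceil,\qquad p=d^{0.02}.
\]
Labels in $[k]$ are \emph{old}, the last $\lceil n^{0.2}\rceil$ labels are \emph{terminal}, and the others are \emph{young}. A quantity is \emph{negligible} if it is at most $\exp(-cd^{0.51})$. It remains so after multiplication by $n(Cd)^{\Delta+1}$. Distances between laws are in total variation, and $\|f\|_j=(\avg|f|^j)^{1/j}$.

At a cost $O(n^{-0.6})$ in total variation, attach each terminal label to an independent uniform vertex of $V$. We give the observer three layers of data.
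\begin{enumerate}
\item Each vertex $x$ has an unordered \emph{list} of $N_x$ independent uniform vertices, where $\PP(N_x=d+j)=(j+1)d^{-2}(1-1/d)^j$ for $j\ge0$. If $x$ carries an old label, the vertices of its old children are added to the list.
\item Each ordered pair of vertices carries $\Poi(d/n)$ \emph{arcs}. One arc is added to each young label from its parent.
\item Each vertex has a \emph{count} with law $\Poi(d)$. It is increased by one if the vertex carries a terminal label.
\end{enumerate}
All noise variables are independent. Join each vertex to the entries of its list, to the ends of its arcs, and to as many fresh uniform vertices as its count. After deleting loops and repeated edges, this gives $H\cup\pi(T)$, with $H$ independent of $(T,\pi)$. With probability $1-o(1)$, $H$ has average degree at most $11d$.

\begin{lem}[The old tree]\label{lem:oldtree}
With probability $1-o(1)$, every label has at most $\binom{\lfloor\Delta\rfloor}j$ descendants at distance $j$ in $T_k$, for all $j$, and at most $n/d^4$ labels have more than $d^{0.05}$ children in $T_k$.
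\end{lem}

\begin{proof}
The second claim follows from (T2). For the first, give the root weight $0$, and give the $j$th child of a label the weight of that label plus $j$. Consider the sum, over all labels, of $2$ raised to the weight of the label's next child. In the step from $m$ to $m+1$ labels, its mean is multiplied by $1+3/m$, so the mean is $O(n^3)$. Since $5\log2>3$, all weights are at most $\Delta$ with probability $1-o(1)$. There are $\binom{\lfloor\Delta\rfloor}j$ sequences of $j$ positive integers with sum at most $\Delta$.
\end{proof}

We fix such a $T_k$ and reveal it. Its height and its numbers of children are at most $\Delta$.

For sets $Z_0\subseteq Z$ of old or terminal labels, the observation $\cO(Z,Z_0)$ consists of the restriction of $\pi$ to $Z$ and all three layers, except for the lists of $\pi(Z_0)$. Every $Z$ used below has size $O(M\Delta)$, so unused terminal labels are always available. A label is \emph{free} in this observation if it is young, or if it is old, has no descendant in $Z$, and its parent (if any) is in $Z_0$. Let $\mu_v$ be the posterior law of $\pi(v)$, and let $\mu_*$ be the common posterior law of the terminal labels outside $Z$.

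A law $\mu$ is \emph{$(\gamma,A)$-flat over} $\mu'$ if it has a density $f$ with respect to $\mu'$ such that
\[
f\le A,\qquad\int f^p\,d\mu'\le A,\qquad\int(f-1)^2\,d\mu'\le\gamma^2 .
\]
The set of such pairs $(\mu,\mu')$ is convex. A label $v$ is \emph{$(\gamma,e)$-hidden} in an observation if the expected distance from $\mu_v$ to the laws that are $(\gamma,20)$-flat over the uniform law is at most $e$.

\begin{lem}[From children to parent]\label{lem:step}
Let $v$ be free in $\cO=\cO(Z,Z_0)$, with old children $w_1,\dots,w_j$. Let $Z_*$ be a set of $M$ terminal labels outside $Z$. Suppose that each $w_i$ is $(\gamma_i,e_i)$-hidden in
\[
\cO_i=\cO\big(Z\cup Z_*\cup\{v,w_1,\dots,w_{i-1}\},\,Z_0\cup\{v\}\big),
\]
where $\gamma_i\ge d^{-0.3}$ and $\gamma:=d^{-0.3}+d^{-1/2}\sum_i\gamma_i\le d^{-0.28}$. Then there are $\cO$-measurable laws $\tilde\mu_v,\tilde\mu_*$ such that $\tilde\mu_v$ is $(C\gamma,5)$-flat over $\tilde\mu_*$. Their expected distances from $\mu_v,\mu_*$ are at most $C\sum_ie_i$ plus a negligible term. If $v$ is young, the density can be taken within $Cd^{-0.03}$ of $1$.
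\end{lem}

\begin{proof}
Reveal the set of \emph{candidates} $\cX=\pi(Z_*\cup\{v\})$. The \emph{data} of a candidate are its count, its arcs to and from non-candidates, and its list. Let $\cR$ consist of $\cX$ and all of $\cO$ except these data. Since $v$ is free, its position in $\cX$ is uniform given $\cR$. The data of the other candidates are independent of everything else and have a common law $Q$, namely pure noise with the count increased by one. We compare the data of $v$ with $Q$.

\emph{Count and arcs.} Condition also on $\pi$. For young $w>v$, let $a_w$ be the number of arcs from $v$ to $w$, and let $d_w$ be the number of arcs into $w$ from the other labels less than $w$. Adding one uniform point to a homogeneous Poisson process has density proportional to the number of points. Hence, apart from the negligible event that the count is zero, the count and arcs of $v$ have $Q$-density
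\[
\frac d{\text{count}}\cdot\frac{\#\{\text{arcs into $v$ from }[v-1]\}}{(v-1)d/n}\cdot\prod_{w>v\text{ young}}\frac{d_w+a_w}{d_w+d/n}.
\]
The middle factor is present only if $v$ is young.

Outside a negligible event, $d_w\ge dw/(2n)\ge d^{0.6}/2$ for all young $w$, and so $\sum_w(d/n)d_w^{-2}\le Cd^{-0.6}$. Under $Q$ the factors are independent, and their product has second moment $1+O(d^{-0.6})$. By Bernstein's inequality, it is within $d^{-0.03}/2$ of $1$ except with $Q$-probability $\exp(-cd^{0.54})$. Set it equal to $1$ on the exceptional events, normalize, and average over $\pi$. At negligible cost, the density given $\cR$ is now within $d^{-0.03}$ of $1$ and has variance $O(d^{-0.6})$. If $v$ is young, its list is pure noise and there are no further factors.

\emph{Length of the list.} The law of $N_x+j$ has density $(1-j/(m+1))_+(1-1/d)^{-j}$ at $d+m$ with respect to that of $N_x$. This is at most $1+C\Delta/d$, and its variance is $O((\Delta/d)^2\log d)\le d^{-0.6}$.

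\emph{Entries of the list.} Given $\cR$, the count and the arcs, the vertices $\pi(w_i)$ are drawn successively from their posteriors in the $\cO_i$. These posteriors do not depend on the position of $v$ in $\cX$ or on the data of the other candidates. Replace each by a nearest flat law, with density $L_i$ over the uniform law. This costs $\sum_ie_i$.

Generate the list in order, starting with $j$ blocks of sizes
\[
m_i=\Big\lfloor\frac d{2\Delta}+\frac{d\gamma_i}{2\sum_{i'}\gamma_{i'}}\Big\rfloor .
\]
Block $i$ contains $\pi(w_i)$ at a uniform position, and all other entries are uniform. Note that $\sum_im_i\le d$ and $\sum_i\gamma_i^2/m_i\le C\gamma^2$. As a reference law, take all entries uniform, and then successively designate an entry of block $i$ as $\pi(w_i)$ with probability proportional to $L_i$. With respect to this law the density is $\prod_i\bar L_i$, where $\bar L_i$ is the average of $L_i$ over block $i$. Given the earlier blocks, $\EE\bar L_i^2\le1+\gamma_i^2/m_i$.

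We also need a high moment. Put $\beta=d^{0.515}$ and $\theta=\beta/m_i\le d^{0.016}$. Where $L_i>1+d^{-0.016}$, the bound $L_i\le20$ gives
\[
e^{\theta(L_i-1)}\le L_i^{p/2}\le L_i^p\exp(-cd^{0.004}).
\]
Elsewhere $e^{\theta(L_i-1)}\le e$. Thus $\avg[(L_i-1)^2e^{\theta(L_i-1)_+}]\le C\gamma_i^2$, and
\[
\EE\bar L_i^\beta\le\big(\avg e^{\theta(L_i-1)}\big)^{m_i}\le\exp(C\beta^2\gamma_i^2/m_i).
\]

These bounds hold for every past, so they multiply. Forgetting the order and the designations can only decrease the moments. Since $\beta\gamma^2\le d^{-0.03}$, the $Q$-density $U$ of the modified data of $v$, given $\cR$, satisfies
\[
\EE_Q(U-1)^2\le C\gamma^2,\qquad\EE_QU^\beta\le\exp(C\beta d^{-0.03}).
\]
In particular $\EE_QU^p=1+o(1)$, and $\EE_Q[U;U>2]$ is negligible. After one more negligible modification, $U\le3$.

\emph{The posterior.} In the modified model, the posterior of $\pi(v)$ given $(\cO,\cX)$ is proportional to $U$ evaluated at the data of each candidate. We have $M\ge e^{\sqrt d/10}$ and $U^p\le3^p$. By Hoeffding's inequality, outside a negligible event the averages of $U$, $(U-1)^2$ and $U^p$ over $\cX$ are within $1/d$ of their $Q$-means. The posterior is then $(C\gamma,4)$-flat over the uniform law on $\cX$. On the exceptional event, replace it by that uniform law.

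Take conditional expectations of both laws given $\cO$. By convexity, we get a $(C\gamma,4)$-flat pair $(\tilde\mu_v,\tilde\mu)$. Changing a joint law by $e$ changes posteriors by $O(e)$ in expected distance. So this pair approximates $(\mu_v,(\mu_v+M\mu_*)/(M+1))$ with the stated error. Put $\tilde\mu_*=((M+1)\tilde\mu-\tilde\mu_v)/M$. Its density over $\tilde\mu$ is within $4/M$ of $1$, which proves the flatness claim. For young $v$, every step preserves the bound $Cd^{-0.03}$.
\end{proof}

It remains to compare $\mu_*$ with the uniform law. Let $\omega(x)$ be the posterior probability that $x$ does not carry a young label.

\begin{lem}[Comparison with the uniform law]\label{lem:unif}
In the setting of Lemma~\ref{lem:step}, suppose that $\|\omega\|_2\le\gamma_0$ outside a negligible event. Then $v$ is $(C(\gamma+\gamma_0),e)$-hidden in $\cO$, where $e$ is $Cd\sum_ie_i$ plus a negligible term.
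\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:step} to each of the $n'=(1-O(d^{-0.4}))n$ young labels, and let $\bar f$ be the average of the resulting densities. Then $|\bar f-1|\le Cd^{-0.03}$, and $\int(\bar f-1)^2d\mu_*\le Cd^{-0.6}$ outside a negligible event. The posteriors of the young labels sum to $1-\omega$. So $n\mu_*$ equals
\[
L_*=\frac{n(1-\omega)}{n'\bar f}
\]
up to an error of negligible expected $L^1$ norm. We have $L_*\le1+1/p$, and $\|L_*-1\|_2\le C(d^{-0.3}+\gamma_0)$ outside a negligible event.

Let $f=d\tilde\mu_v/d\tilde\mu_*$ and $L=f\min\{n\tilde\mu_*,L_*\}$. Then $L\le6$, $\avg L^p\le5(1+1/p)^{p-1}\le14$, and $\|L-n\tilde\mu_v\|_1\le5\|n\tilde\mu_*-L_*\|_1$. If $\|n\tilde\mu_*-L_*\|_1\le1/d$, then also $\|L-1\|_2\le C(\gamma+\gamma_0)$, and normalizing $L$ gives the required flat law. Otherwise use the uniform law. Markov's inequality bounds the resulting error by $e$.
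\end{proof}

When Lemma~\ref{lem:unif} is iterated up the tree $T_k$, the errors total at most $n(Cd)^{\Delta+1}$ times a negligible quantity, so they remain negligible. The trivial bound $\|\omega\|_2^2\le\avg\omega\le2d^{-0.4}$ is too weak to reach the root, but it can be used to improve itself.

\begin{lem}[The old set is hidden]\label{lem:omega}
In every observation $\cO(Z,Z_0)$ with $|Z|=O(M\Delta)$, we have $\|\omega\|_2\le d^{-0.3}$ outside a negligible event.
\end{lem}

\begin{proof}
Call an old label $w\ne1$ \emph{small} if no descendant of its parent has more than $d^{0.05}$ old children. Apply Lemma~\ref{lem:unif} inductively from the leaves, with $\gamma_0=2d^{-0.2}$. It shows that every small label is $(Cd^{-0.2},e)$-hidden, with $e$ negligible, whenever it is free. Indeed, at each step $\gamma\le d^{-0.3}+Cd^{-0.5+0.05-0.2}\le2d^{-0.3}$.

Let $w$ be small, with parent $P$, and suppose that no descendant of $P$ lies in $Z$. By Lemma~\ref{lem:oldtree}, this covers all but $n/d$ of the labels that are not young. Reveal also the vertices of $P$ and of the old siblings of $w$. The result consists of an observation in which $w$ is free, together with the list of $P$. Apart from the siblings, this list holds $\pi(w)$ and at least $d$ uniform vertices.

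At negligible cost, $\pi(w)$ has a density $L\le20$ before the list is seen. Afterwards its posterior is proportional to $L$ on the entries of the list. Outside a negligible event these entries have total $L$-weight at least $d/2$. So, up to negligible error, the posterior mass of any $x$ is at most $40/d$ times its multiplicity in the list of $P$.

Outside a negligible event, every vertex occurs at most $Cd^{0.6}$ times in the lists of all old labels, by Chernoff bounds. Each $P$ has at most $d^{0.05}$ children $w$ of the kind considered. Take conditional expectations given $\cO(Z,Z_0)$ and sum over $w$. These labels contribute at most $Cd^{-0.35}$ to $\omega(x)$, up to an error of negligible expected $L^1$ norm. The remaining labels contribute at most $d^{-1/2}$ to $\|\omega\|_2$.
\end{proof}

\subsection{Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:threshold}}\label{sec:lower}

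\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
For old $v$, define $\gamma_v=C_1(d^{-0.3}+d^{-1/2}\sum_w\gamma_w)$, where the sum is over the old children of $v$ and $C_1$ is a large absolute constant that does not depend on $c_0$. By Lemma~\ref{lem:oldtree},
\[
\gamma_v\le C_1d^{-0.3}(1+C_1/\sqrt d)^\Delta\le C_1d^{-0.3+5c_0C_1}\le d^{-0.28}
\]
if $c_0$ is small. By Lemmas~\ref{lem:unif} and~\ref{lem:omega} and induction from the leaves, every old $v$ is $(\gamma_v,e)$-hidden, with $e$ negligible, whenever it is free.

The root is free in $\cO(\varnothing,\varnothing)$, which consists of all three layers. So its posterior is within expected distance $o(1)$ of the uniform law, and any $K$ vertices chosen from the layers contain it with probability at most $K/n+o(1)$. The graph $G$ is a randomized function of the layers. Conditioning $H$ to have average degree at most $11d$ changes probabilities by $o(1)$.
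\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For large $\lambda$, apply Theorem~\ref{thm:threshold}(b) with $n=\lfloor\exp(c\sqrt\lambda\log\lambda)\rfloor$ and $c$ small. This gives $K(\lambda,\eps)\ge n/3$.

For the dependence on $\eps$, let $H$ be a spanning star with center $o$, together with an edge $xy$, where $(x,y)$ is a uniform ordered pair of distinct vertices. Its average degree is at most $2$. With probability at least $n^{-3}$, label $1$ is a leaf of $T$, $\pi(2)=o$ and $x=\pi(1)$. Condition on this event. Then $G$ is the union of the star with a random recursive tree rooted at $o$, in which $\pi(1)$ is the \emph{last} arrival, attached to $y$.

In this new tree, let $S$ be the set of leaves that arrive after time $n/2$ and whose parents arrive by time $n/2$. For large $n$, each arrival time in $(n/2,n)$ belongs to $S$ together with the last one with probability at least $c$. Hence, with probability at least $c$, the last arrival is in $S$ and $|S|\ge cn$. Permuting the arrival times within $S$ preserves both the law and the graph. So a rule with budget $cn/2$ fails with unconditional probability at least $cn^{-3}/2$. Choosing $n$ as a small multiple of $\eps^{-1/3}$ gives $K(\lambda,\eps)\ge c\eps^{-1/3}$.

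Finally, taking $n=3$ and $H$ a triangle gives $K(\lambda,\eps)\ge2$, which covers bounded $\lambda$ and $1/\eps$. The three bounds together prove the claim.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AFKLT} L.~Addario-Berry, C.~Fontaine, R.~Khanfir, L.-R.~Langevin and S.~T\^etu, \emph{Optimal root recovery for uniform attachment trees and $d$-regular growing trees}, arXiv:2411.18614.

\bibitem{AW} M.~Aizenman and S.~Warzel, \emph{Random Operators: Disorder Effects on Quantum Spectra and Dynamics}, American Mathematical Society, 2015.

\bibitem{BS} S.~Bhamidi and A.~Sakanaveeti, \emph{Subcritical percolation and network archaeology on random recursive tree substrate networks}, arXiv:2607.21428.

\bibitem{BE} O.~Bousquet and A.~Elisseeff, \emph{Stability and generalization}, J. Mach. Learn. Res. 2 (2002), 499--526.

\bibitem{BDL} S.~Bubeck, L.~Devroye and G.~Lugosi, \emph{Finding Adam in random growing trees}, Random Structures Algorithms 50 (2017), 158--172.

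\bibitem{CX} H.~Crane and M.~Xu, \emph{Root and community inference on the latent growth process of a network}, J. R. Stat. Soc. Ser. B 86 (2024).

\bibitem{DLM} L.~Devroye, G.~Lugosi and N.~Maitra, \emph{Finding Adam in noisy trees}, arXiv:2607.18201.

\bibitem{EFMRTT} \'U.~Erlingsson, V.~Feldman, I.~Mironov, A.~Raghunathan, K.~Talwar and A.~Thakurta, \emph{Amplification by shuffling: from local to central differential privacy via anonymity}, Proceedings of SODA 2019.

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, Cambridge University Press, 1989, 148--188.

\end{thebibliography}

\end{document}
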